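\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\clip}{\mathsf{clip}}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Oracle Inequality for\\[2mm] Sparse-Penalized Deep Neural Networks}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Ohn and Kim proved an oracle inequality for deep neural networks (DNNs) fitted by least squares with the clipped $L_1$ penalty, and deduced that this estimator is adaptively minimax up to logarithmic factors. Their proof truncates the response, peels the class of networks and applies a deviation inequality that rests on chaining. In this paper, we give an elementary proof that uses none of these tools and quotes no other theorem. We round the parameters toward zero, bound one exponential moment and sum a geometric series. The argument gives a finite-sample inequality with explicit constants, any leading constant larger than one and a remainder of order $1/n$. It also allows a penalty level of order $\log^2n/n$ in place of $\log^5n/n$. The same three steps apply to classification under the usual variance condition.

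\section{Introduction}

Least squares over sparse DNNs attains nearly minimax rates in many nonparametric problems, provided that the number of nonzero parameters is matched to the unknown smoothness \citep{schmidt2020}. \citet{ohn2022} removed this requirement by using the clipped $L_1$ penalty of \citet{zhang2010}. Their main theorem is an oracle inequality, and their adaptive rates follow from it by approximation theory.

Later studies extended this inequality to dependent data. \citet{kurisu2025} treat the squared loss, with leading constant $6$ instead of $2$, by blocking and exponential inequalities for self-normalized martingales. \citet{kengne2024,kengne2025} obtain the constant $2$ and, for independent data, a remainder $O(1/n)$ at penalty levels $\log^{\nu}n/n$ with $\nu>2$. They assume a Lipschitz loss, which excludes the squared loss with unbounded errors.

In this paper, we show that the theorem of Ohn and Kim needs no empirical process theory. When the parameters of a network are rounded toward zero on a grid no finer than the clipping threshold, each parameter that survives has been charged the full penalty. This charge is enough to pay for naming its position and its value. Hence one weighted sum of exponential moments controls all networks at once.

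The principles involved are classical. Reading a penalty as a code length is the complexity regularization of \citet{barroncover1991} and \citet{barron1991}, which \citet{barron1994} applied to shallow networks by discretizing the weights. \citet{huang2008} and \citet{klusowski2016} extend it to uncountable classes through variable-complexity covers, and our rounded networks form such a cover. Their general risk bounds involve truncation and tail terms, which we do not need. The one-sided exponential moment of the excess loss comes from \citet{zhang2006}; see also the central condition of \citet{vanerven2015}. \citet{steffen2022} use such a moment with geometric weights on the sparsity to analyze a different estimator, the Gibbs posterior over sparse DNNs. Our contribution is the short and direct route from these ideas to the clipped $L_1$ estimator.

\subsection{Notation}

We use $\vee$ and $\wedge$ for maximum and minimum. For a vector, $\|\cdot\|_0$ counts the nonzero entries and $\|\cdot\|_\infty$ is the largest absolute entry. For a function, $\|\cdot\|_\infty$ is the supremum norm on $[0,1]^d$. The training data are $n\ge2$ independent copies of $(\X,Y)\sim\P$. Integrals with respect to $\P$ and the empirical distribution are written $\P g$ and $\P_ng$, and $\|\cdot\|_{2,\P_\X}$ is the $L_2$ norm under the law of $\X$. The relation $a_n\lesssim b_n$ means that $a_n/b_n$ is bounded, and $a_n\asymp b_n$ means that $b_n/a_n$ is bounded too.

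\subsection{Deep neural networks}

Fix a Lipschitz activation function $\rho$, and fix $c\ge1$ such that $\rho$ is $c$-Lipschitz and $|\rho(0)|\le c$. A DNN with $m\ge1$ hidden layers is a map
\[
f=\mathsf{A}_{m+1}\circ\rho\circ\mathsf{A}_m\circ\cdots\circ\rho\circ\mathsf{A}_1:[0,1]^d\to\R,
\]
where each $\mathsf{A}_l$ is affine and $\rho$ acts coordinatewise. A DNN always comes with the vector $\btheta(f)$ of its weights and biases. For $L,N,B\ge1$ and $F>0$, the class $\cF(L,N,B,F)$ consists of the DNNs with at most $L$ hidden layers, at most $N$ nodes in each hidden layer, $\|\btheta(f)\|_\infty\le B$ and $\|f\|_\infty\le F$.

\subsection{The sparse-penalized estimator and its oracle inequality}
\label{sec:known}

Let $\cP_{\sigma,F^\star}$ be the set of laws of $(\X,Y)$ with $\X\in[0,1]^d$ and
\begin{equation}
\label{eq:model}
Y=f^\star(\X)+\epsilon,\qquad \|f^\star\|_\infty\le F^\star,\qquad \E e^{a\epsilon}\le e^{a^2\sigma^2/2}\quad(a\in\R),
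\end{equation}
where $\epsilon$ is independent of $\X$. Expanding at $a=0$ gives $\E\epsilon=0$ and $\E\epsilon^2\le\sigma^2$. The excess risk is $\cE(f):=\|f-f^\star\|_{2,\P_\X}^2$. For $\lambda,\tau>0$, the clipped $L_1$ penalty is
\[
J(f):=\lambda\|\btheta(f)\|_{\clip,\tau},\qquad
\|\btheta\|_{\clip,\tau}:=\sum_j\Big(\frac{|\theta_j|}{\tau}\wedge1\Big).
\]
With $\cF=\cF(L,N,B,F)$, the estimator (any measurable minimizer) and the oracle value are
\begin{equation}
\label{eq:estimator}
\hat f_n\in\argmin_{f\in\cF}\big\{\P_n(Y-f(\X))^2+J(f)\big\},\qquad
I_n:=\inf_{f\in\cF}\big\{\cE(f)+J(f)\big\}.
\end{equation}
In asymptotic statements $F$ is fixed, while $L,N,B,\lambda,\tau$ depend on $n$ and
\begin{equation}
\label{eq:arch}
L_n\lesssim\log n,\qquad N_n\lesssim n^{\nu_1},\qquad B_n\lesssim n^{\nu_2}
\end{equation}
for some $\nu_1,\nu_2>0$. Theorem 1 of \citet{ohn2022} asserts that if $\lambda_n\asymp\log^5n/n$ and $-\log\tau_n\ge A\log^2n$ with $A$ large enough, then
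\begin{equation}
\label{eq:OK}
\E\big[\cE(\hat f_n)\big]\le 2I_n\vee\frac{C_{\sigma,F^\star}\log^2n}{n}.
\end{equation}

The original proof truncates $Y$ and splits the risk into four terms, two of which account for the truncation. For the main term, it cuts $\cF$ into dyadic shells according to the penalty. The entropy of each shell is bounded by combining a covering number bound of \citet{ohn2019} with a perturbation estimate for networks. An entropy integral condition is then checked, so that Theorem 19.3 of \citet{gyorfi2002}, a ratio-type inequality based on chaining, applies to each shell. Finally the tail bounds are summed and integrated. Of these steps we keep only a form of the perturbation estimate. The covering numbers and the shells are replaced by a direct count, and the other steps disappear.

\subsection{Outline}

Section \ref{sec:round} describes the rounding. Section \ref{sec:main} states the oracle inequalities, and Section \ref{sec:conclusion} concludes. The proofs are in Appendix \ref{sec:proofs}; the whole proof of \eqref{eq:OK} occupies Sections \ref{sec:proof_round} and \ref{sec:proof_reg}. Appendix \ref{sec:examples} contains two examples about the hypotheses, which the proofs do not use.

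\section{Rounding deep neural networks under the clipped $L_1$ penalty}
\label{sec:round}

Define the grid size $h$ by
\begin{equation}
\label{eq:h}
W:=(N\vee d)+1,\qquad K:=2cWB,\qquad h:=\frac{1}{nK^{L+1}}.
\end{equation}
For $f\in\cF$, let $\bar f$ be the DNN obtained by rounding every parameter of $f$ \emph{toward zero} to an integer multiple of $h$. For $s=0,1,\dots$, let $\cG_s$ be the set of functions computed by those $\bar f$, $f\in\cF$, that have exactly $s$ nonzero parameters. The next lemma contains everything that we need to know about networks.

\begin{lemma}
\label{lem:round}
Let $\tau\le h$. For every $f\in\cF$ and every $s\ge0$,
\[
\textup{(a)}\ \ \|\btheta(\bar f)\|_0\le\|\btheta(f)\|_{\clip,\tau},\qquad
\textup{(b)}\ \ \|f-\bar f\|_\infty\le\frac1n,\qquad
\textup{(c)}\ \ |\cG_s|\le(2h^3)^{-s}.
\]
\end{lemma}

Parts (b) and (c) are the standard estimates behind covering number bounds for sparse DNNs \citep{schmidt2020,ohn2019}. Part (a) corresponds to the hard thresholding step of \citet{ohn2022}. Rounding toward zero performs the thresholding and the discretization together.

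\section{Main results}
\label{sec:main}

Throughout, $M:=F+F^\star+1$. No relation between $F$ and $F^\star$ is assumed.

\subsection{Nonparametric regression}

We begin with a finite-sample inequality.

\begin{theorem}
\label{thm:finite}
Let $\P\in\cP_{\sigma,F^\star}$, $v:=2\sigma^2+M^2/2$ and $\delta\in(0,1)$. If
\begin{equation}
\label{eq:tuning}
\tau\le h\qquad\text{and}\qquad\lambda\ge\frac{3v\log(1/h)}{\delta n},
\end{equation}
then the estimator \eqref{eq:estimator} satisfies
\begin{equation}
\label{eq:finite}
(1-\delta)\,\E\big[\cE(\hat f_n)\big]\le I_n+\frac{v/\delta+4M+2\sigma}{n}.
\end{equation}
\end{theorem}

The choice $\delta=1/3$ gives the theorem of Ohn and Kim, for a wider range of $\lambda_n$ and with a smaller remainder.

\begin{theorem}
\label{thm:oracle}
Assume \eqref{eq:arch}. There is $A>0$, depending only on $d$, $\rho$ and the sequences in \eqref{eq:arch}, with the following property. If $-\log\tau_n\ge A\log^2n$ and $\lambda_n\ge9vA\log^2n/n$, then for every $\P\in\cP_{\sigma,F^\star}$,
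\begin{equation}
\label{eq:oracle}
\E\big[\cE(\hat f_n)\big]\le2I_n\vee\frac Cn,\qquad C:=6(3v+4M+2\sigma).
\end{equation}
In particular, if $-\log\tau_n\ge A\log^2n$ and $\lambda_n\asymp\log^5n/n$, then \eqref{eq:OK} holds with $C_{\sigma,F^\star}=1$ for all $n\ge n_0$, where $n_0$ does not depend on $\P\in\cP_{\sigma,F^\star}$.
\end{theorem}

The original proof also takes $n$ sufficiently large. For the finitely many $n<n_0$, the trivial bound $\cE(\hat f_n)\le M^2$ gives \eqref{eq:OK} with a constant that depends on $M$ and $n_0$. Some such dependence is unavoidable: Section \ref{sec:small_n} shows that no constant depending only on $\sigma$ and $F^\star$ works for all $n$.

\paragraph{Convergence rates}
Let $\kappa,r>0$ and $\varepsilon_n:=n^{-1/(\kappa+2)}$. Suppose that some $f\in\cF$ has $\|f-f^\star\|_{2,\P_\X}\lesssim\varepsilon_n$ and $\|\btheta(f)\|_0\lesssim\varepsilon_n^{-\kappa}\log^rn$. Since $\|\btheta\|_{\clip,\tau}\le\|\btheta\|_0$, inserting this $f$ in \eqref{eq:oracle} yields
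\[
\E\big[\cE(\hat f_n)\big]\lesssim n^{-\frac{2}{\kappa+2}}\,(n\lambda_n)\log^rn.
\]
For $\lambda_n\asymp\log^5n/n$ this is Theorem 2 of \citet{ohn2022}, from which they derive all their regression rates. The smallest $\lambda_n$ allowed in Theorem \ref{thm:oracle} lowers the factor $\log^{5+r}n$ to $\log^{2+r}n$.

\subsection{Classification with strictly convex losses}

Now let $Y\in\{-1,1\}$ and let $\ell$ be a continuously differentiable loss. Suppose that $f^\star$ minimizes $\P\ell(Yf(\X))$ over all measurable $f$ and that $\|f^\star\|_\infty\le F^\star$. Put
\[
\Delta_f:=\ell(Yf(\X))-\ell(Yf^\star(\X)),\qquad\cE(f):=\P\Delta_f,\qquad G:=\max_{|z|\le M}|\ell'(z)|.
\]
Define $\hat f_n$ and $I_n$ by \eqref{eq:estimator}, with $\ell(Yf(\X))$ in place of the squared loss. We assume the variance condition that, for some $V>0$,
\begin{equation}
\label{eq:variance}
\P\Delta_f^2\le V\cE(f)\qquad\text{whenever }\|f\|_\infty\le F+1.
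\end{equation}
It holds with $V=4G^2/\mu$ if $\ell''\ge\mu>0$ on $[-M,M]$, and so for the logistic and exponential losses. Indeed, $\P\Delta_f^2\le G^2\|f-f^\star\|_{2,\P_\X}^2$, while strong convexity gives
\[
0\le\cE\Big(\frac{f+f^\star}{2}\Big)\le\frac12\cE(f)-\frac\mu8\|f-f^\star\|_{2,\P_\X}^2.
\]

\begin{theorem}
\label{thm:cls}
Assume \eqref{eq:variance}. Let $\delta\in(0,1)$ and let \eqref{eq:tuning} hold with $v:=GM\vee V$. Then
\[
(1-\delta)\,\E\big[\cE(\hat f_n)\big]\le I_n+\frac{v/\delta+2G}{n}.
\]
In particular, assume \eqref{eq:arch}, $\lambda_n\asymp\log^3n/n$ and $-\log\tau_n\ge A\log^2n$, with $A$ as in Theorem \ref{thm:oracle}. Then $\E[\cE(\hat f_n)]\le2I_n\vee(\log n/n)$ for all large $n$.
\end{theorem}

The last bound is the conclusion of Theorem 3 of \citet{ohn2022}. That theorem is stated for every strictly convex loss with two continuous derivatives, but its proof relies on the variance condition. Section \ref{sec:flat} shows that the conclusion can fail when $\ell''$ vanishes at a point, so strict convexity alone is not enough.

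\section{Conclusion}
\label{sec:conclusion}

We derived the oracle inequality for the sparse-penalized DNN estimator from a rounding lemma and one exponential moment. The penalty enters only through the bound $J(f)\ge\lambda\,\#\{j:|\theta_j(f)|\ge h\}$, so the proof applies unchanged to the $L_0$ penalty and to any other penalty with this property. Like the original theorem, our results concern a global minimizer. They do not address whether a gradient-based algorithm finds one.

\begin{appendices}
\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:round}}
\label{sec:proof_round}

(a) A parameter with nonzero rounding has $|\theta_j|\ge h\ge\tau$, so it contributes $1$ to the clipped norm.

(b) Fix $\x\in[0,1]^d$. Let $\z_l$ and $\bar\z_l$ be the outputs of layer $l$ of $f$ and $\bar f$, each with a coordinate $1$ appended to absorb the biases. They have at most $W$ coordinates, and $\z_0=\bar\z_0=(\x,1)$. We claim that
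\[
\|\z_l\|_\infty\le K^l\qquad\text{and}\qquad\|\z_l-\bar\z_l\|_\infty\le hK^l.
\]
This is clear for $l=0$. If it holds for $l$, then a node of the next layer with parameters $\w$, rounded to $\bar\w$, satisfies
\begin{align*}
|\rho(\w^\top\z_l)|&\le c+cWBK^l\le K^{l+1},\\
|\rho(\w^\top\z_l)-\rho(\bar\w^\top\bar\z_l)|&\le c|(\w-\bar\w)^\top\z_l|+c|\bar\w^\top(\z_l-\bar\z_l)|\le cW(1+B)hK^l\le hK^{l+1}.
\end{align*}
Since $c\ge1$, the same bounds hold at the output node, where $\rho$ is replaced by the identity. Thus $|f(\x)-\bar f(\x)|\le hK^{L+1}=1/n$.

(c) Give each parameter an address: the depth of the network, the layer, the row and the column, with the biases in column $0$. There are at most $(L+1)^2W^2$ addresses and at most $2B/h$ nonzero rounded values. The addresses and values of the nonzero parameters determine the function, because a node without nonzero outgoing weights has no effect, and a network without nonzero parameters computes $0$. Hence
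\[
|\cG_s|\le\big\{2BW^2(L+1)^2/h\big\}^s.
\]
Finally, $4BW^2\le K^2\le1/h$ and $(L+1)^2\le4^{L+1}\le1/h$, as $L\ge1$ and $K\ge4$. \qed

\subsection{Proofs of Theorem \ref{thm:finite} and Theorem \ref{thm:oracle}}
\label{sec:proof_reg}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $t:=\delta/v$. For a bounded function $f$, write $u_f:=f(\X)-f^\star(\X)$ and
\[
\Delta_f:=(Y-f(\X))^2-(Y-f^\star(\X))^2=u_f^2-2\epsilon u_f,\qquad
T(f):=(1-\delta)\cE(f)-\P_n\Delta_f.
\]
Note that $\P\Delta_f=\P u_f^2=\cE(f)$.

\emph{Step 1: one rounded network.} Let $g\in\cG_s$, so that $|u_g|\le M$ by Lemma \ref{lem:round}(b). We apply \eqref{eq:model} conditionally on $\X$, and then $e^{-x}\le1-x+x^2/2$ at $x=t(1-2t\sigma^2)u_g^2\in[0,tu_g^2]$:
\[
\E\big[e^{-t\Delta_g}\mid\X\big]\le e^{-t(1-2t\sigma^2)u_g^2}\le1-t\Big(1-2t\sigma^2-\frac{tM^2}{2}\Big)u_g^2=1-t(1-\delta)u_g^2.
\]
Integrating over $\X$ gives
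\begin{equation}
\label{eq:mgf}
\P e^{-t\Delta_g}\le1-t(1-\delta)\cE(g)\le e^{-t(1-\delta)\cE(g)}.
\end{equation}
By independence of the observations, $\E e^{ntT(g)}\le1$.

\emph{Step 2: all rounded networks.} Let $Z$ be the maximum of $T(g)-\lambda s$ over the finitely many pairs $(s,g)$ with $g\in\cG_s$. Condition \eqref{eq:tuning} gives $e^{-nt\lambda}\le h^3$. By Step 1 and Lemma \ref{lem:round}(c),
\[
1+nt\,\E Z\le\E e^{ntZ}\le\sum_{s\ge0}\sum_{g\in\cG_s}e^{-nt\lambda s}\,\E e^{ntT(g)}\le\sum_{s\ge0}2^{-s}=2.
\]
Hence $\E Z\le1/(nt)=v/(\delta n)$.

\emph{Step 3: the estimator.} For $f\in\cF$, Lemma \ref{lem:round}(b) gives $|u_f^2-u_{\bar f}^2|\le2M/n$ and $|\Delta_f-\Delta_{\bar f}|\le(2M+2|\epsilon|)/n$. Together with Lemma \ref{lem:round}(a), this shows that for all $f\in\cF$,
\begin{equation}
\label{eq:uniform}
T(f)-J(f)\le T(\bar f)-\lambda\|\btheta(\bar f)\|_0+\frac Rn\le Z+\frac Rn,\qquad R:=4M+2\P_n|\epsilon|.
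\end{equation}
Apply \eqref{eq:uniform} to $\hat f_n$, which minimizes $\P_n\Delta_f+J(f)$ over $\cF$. For any fixed $f\in\cF$, we obtain
\[
(1-\delta)\cE(\hat f_n)\le\P_n\Delta_{\hat f_n}+J(\hat f_n)+Z+\frac Rn\le\P_n\Delta_f+J(f)+Z+\frac Rn.
\]
Since $\E R\le4M+2\sigma$, taking expectations and then the infimum over $f$ proves \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
By \eqref{eq:arch} and \eqref{eq:h}, there is $A$ such that
\[
\log(1/h)=\log n+(L_n+1)\log K\le A\log^2n\qquad(n\ge2).
\]
So \eqref{eq:tuning} holds with $\delta=1/3$, and \eqref{eq:finite} becomes
\[
\E\big[\cE(\hat f_n)\big]\le\frac34\cdot2I_n+\frac14\cdot\frac Cn\le2I_n\vee\frac Cn.
\]
If $\lambda_n\asymp\log^5n/n$, then both $\lambda_n\ge9vA\log^2n/n$ and $C\le\log^2n$ hold for all large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cls}}

Define $t$ and $T$ as above, using the $v$ and $\Delta_f$ of the classification problem. For $g\in\cG_s$ we have $|t\Delta_g|\le tGM\le1$. Since $e^{-x}\le1-x+x^2$ on $[-1,1]$, condition \eqref{eq:variance} gives
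\[
\P e^{-t\Delta_g}\le1-t\cE(g)+t^2V\cE(g)\le1-t(1-\delta)\cE(g),
\]
which is \eqref{eq:mgf}. Also $|\Delta_f-\Delta_{\bar f}|\le G/n$, so \eqref{eq:uniform} holds with $R=2G$. The remainder of Steps 2 and 3 is unchanged and proves the first claim. The second follows with $\delta=1/3$ as in the proof of Theorem \ref{thm:oracle}, because $\lambda_n\ge9vA\log^2n/n$ and $6(3v+2G)\le\log n$ for all large $n$. \qed

\section{Two examples about the hypotheses}
\label{sec:examples}

In both examples $d=1$ and $f^\star=0$, so that $I_n=0$. The threshold $\tau_n$ is arbitrary.

\subsection{Small sample sizes}
\label{sec:small_n}

Let $X$ be uniform on $[0,1]$, let $\epsilon$ be a symmetric random sign (so $\sigma=1$) and let $\rho$ be the ReLU. Take $L_n=N_n=1$, $B_n=F=B\ge3$ and $\lambda_n=\log^5n/n$. We show that $\E[\cE(\hat f_2)]\to\infty$ as $B\to\infty$.

Consider the event that $Y_1\ne Y_2$, $X_1,X_2\in[1/3,2/3]$ and $|X_1-X_2|\ge3/B$. The line through the two observations is then a network $a\rho(x)+b$ in $\cF$, with penalty at most $3\lambda_2<1/4$. Hence the residuals of $\hat f_2$ satisfy $r_1^2+r_2^2\le1/2$, and so $|\hat f_2(X_1)-\hat f_2(X_2)|\ge1$. Having one hidden node, $\hat f_2$ is constant on a half-line and affine on its complement, where the absolute slope is at least $1/|X_1-X_2|$. This complement contains $X_1$ or $X_2$, and therefore contains $[0,1/3]$ or $[2/3,1]$. Thus $\cE(\hat f_2)\ge|X_1-X_2|^{-2}/324$ on the event. The claim follows by monotone convergence, since $|x_1-x_2|^{-2}$ is not integrable on $[1/3,2/3]^2$.

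\subsection{A strictly convex loss without the variance condition}
\label{sec:flat}

Let $\ell(z)=1-z+z^4$, which is positive, smooth and strictly convex. Let $X=0$, let $Y$ be a symmetric random sign, and take $F=1$ and $\lambda_n\asymp\log^3n/n$. Then $\cE(f)=f(0)^4$, and the empirical risk is $1-\bar Yf(0)+f(0)^4$, where $\bar Y:=\P_nY$.

Define $z$ by $4z^3=\bar Y$. The constant network $z$ has penalized empirical risk at most $1-3z^4+\lambda_n$, so $4z^3\hat f_n(0)\ge3z^4-\lambda_n$. On the event $|\bar Y|\ge n^{-1/2}$, we have $z^4\ge(16n)^{-2/3}\ge\lambda_n$ for large $n$, and hence $|\hat f_n(0)|\ge|z|/2$. By the central limit theorem, the probability of this event tends to a positive limit. Therefore $\E[\cE(\hat f_n)]\gtrsim n^{-2/3}$ for large $n$, which is not $O(\log n/n)$.
\end{appendices}

\end{document}
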